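\documentclass[reqno]{amsart}

\usepackage{amssymb}
\usepackage{mathrsfs}

\title[Vertex Averages and the Centre of the Affine Hecke Algebra]{Vertex
Averages on Buildings and the Centre of the Affine Hecke Algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{prop}[lem]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\newtheorem{rem}[lem]{Remark}

\newcommand{\oo}{\mathbf{1}_0}
\newcommand{\la}{\lambda}
\newcommand{\cc}{\mathcal{C}}
\newcommand{\tc}{\tilde{\mathcal{C}}}
\newcommand{\td}{\tilde{\delta}}
\newcommand{\tw}{\tilde{W}}
\newcommand{\bc}{\mathbb{C}}
\newcommand{\bn}{\mathbb{N}}
\newcommand{\bz}{\mathbb{Z}}
\newcommand{\sca}{\mathscr{A}}
\newcommand{\hh}{\tilde{\mathscr{H}}}
\newcommand{\scx}{\mathscr{X}}
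\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\spn}{\operatorname{span}}

\begin{document}

\begin{abstract}
We give a short proof of Parkinson's theorem that the vertex set averaging
operators of a locally finite regular irreducible affine building span an
algebra isomorphic to the centre of an affine Hecke algebra, with the
operators corresponding to the Macdonald spherical functions. The isomorphism
comes from one observation about long translations, and needs neither
intersection numbers nor the Bernstein presentation. A rank one calculation
then identifies the spherical functions. The Satake isomorphism, Bernstein's
description of the centre and Macdonald's formula are all proved along the way.
\end{abstract}

\maketitle

\section*{Introduction}

On a homogeneous tree of degree $q+1$, let $A_k$ be the operator that averages
a function over spheres of radius $k$. These operators span an algebra, and the
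substitution $A_1=\frac{\sqrt q}{q+1}(z+z^{-1})$ identifies it with the Laurent
polynomials that are invariant under $z\mapsto z^{-1}$. For buildings of
$p$-adic groups the analogous description is due to Satake~\cite{satake} and
Macdonald~\cite{macsph}, and Cartwright~\cite{cartwright} obtained it for
$\widetilde{A}_n$ buildings without using a group.

The general result is the main theorem of Parkinson's
paper~\cite[Theorem~6.16]{P}. Every locally finite regular irreducible affine
building carries averaging operators $A_{\la}$, indexed by dominant coweights.
The theorem says that their span $\sca$ is isomorphic to the centre $Z(\hh)$ of
the affine Hecke algebra with the parameters of the building, and that
$A_{\la}$ corresponds to the Macdonald spherical function $P_{\la}(x)$. We
reprove it as Theorem~\ref{main}, in the same generality: the building need not
be thick or admit a group, the parameters may be unequal, and the root system
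may be non-reduced. Only textbook facts about root systems, Coxeter groups and
buildings are assumed.

\subsection{The Isomorphism}
The algebra $\hh$ acts on chambers with a marked vertex, and averaging over the
marked chambers at each vertex is an idempotent $\oo\in\hh$. This gives
$\sca\cong\oo\hh\oo$ (Theorem~\ref{corner}). No sphere has to be counted,
because the one unknown scalar is fixed by applying the operators to a constant
function.

The central step is Lemma~\ref{far}. Multiplication by a fixed element of $\hh$
moves the index of a basis element $T_w$ only a bounded distance. Taking $w$ to
be a long translation, and multiplying on one side or the other, we see that
the module $\hh\oo$ is faithful and is generated by $\oo$ over the commutative
subalgebra $\bc[P]$ of translations. Every endomorphism of such a module is
given by a central element, and so $\sca\cong Z(\hh)$ (Theorem~\ref{centre}).
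At this stage nothing has been computed and no case has been treated
separately.

\subsection{The Spherical Functions}
It remains to name the central element that corresponds to $A_{\la}$. This is
done in Section~\ref{s4} by classical means: the relation of Bernstein and
Lusztig (\cite[\S3]{lusztig}, \cite[\S4.2]{m}), followed by Macdonald's device
of computing only the coefficient of the longest element, as in
\cite[Theorem~2.9]{NR} and \cite[Theorem~6.9]{P}. We claim no novelty for these
two steps, but we prove both.

\subsection{Connections with Earlier Work}
The proof in~\cite{P} analyses minimal double coset representatives, counts
spheres and their intersections, and matches two formulae for structure
constants. It quotes the Bernstein relations, the description of the centre,
the Satake isomorphism and the triangularity of the $P_{\la}(x)$. Parts of this
route have since been streamlined. Abramenko, Parkinson and Van
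Maldeghem~\cite{APV} carry out the counts efficiently in any regular building,
and identify the operators on simplices of a fixed type with a parabolic Hecke
algebra. Theorem~\ref{corner} is a variant of their result. Savin~\cite{savin}
and Luo~\cite{luo} give short derivations of the Satake isomorphism. Both start
from the Bernstein presentation, and the centre needs a further step: Savin
determines the centraliser of $\bc[P]$, while Luo quotes the answer. The present
proof has no counts of spheres or intersections, no Bernstein basis, no
centraliser computation and no triangularity.

Some of its ingredients appear elsewhere. Kamber~\cite{kamber} lets the extended
Hecke algebra act on a building by allowing rotations of types. Savin uses a
long dominant translation to prove that the Bernstein basis is linearly
independent. The equality $\hh\oo=\bc[P]\oo$, deduced from the Bernstein
presentation, is basic to \cite{savin} and~\cite{luo} (see also~\cite{HKP}), and
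the fixed vectors in Corollary~\ref{invariants} are found as in~\cite{luo}.
Recovering a centre from the endomorphisms of a spherical module is also the
method of Etingof and Ginzburg~\cite{EG} for symplectic reflection algebras.
What we believe to be new is the argument of Section~\ref{s3}, which reaches
the isomorphism with the centre directly from the defining relations of~$\hh$.

\section{Preliminary Material}\label{s1}

Here we set up the objects in the theorem, with the conventions of~\cite{P}.

\subsection{Root Systems and Weyl Groups}
See \cite[VI]{bourbaki} for the following. Let $R$ be an irreducible root
system, possibly non-reduced, with base $\alpha_1,\ldots,\alpha_n$, positive
roots $R^+$ and Weyl group $W_0=\lan s_1,\ldots,s_n\ran$. Define $\la_i$ by
$\lan\la_i,\alpha_j\ran=\delta_{i,j}$, and put $P=\sum\bz\la_i$ and
$P^+=\sum\bn\la_i$. Each $W_0$-orbit in $P$ meets $P^+$ exactly once. The sets
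$$R_1=\{\alpha\in R\mid2\alpha\notin R\}\qquad\textrm{and}\qquad
R_2=\{\alpha\in R\mid\alpha/2\notin R\}$$
are reduced root systems with Weyl group $W_0$. They equal $R$ unless $R=BC_n$.
In that case we take $\alpha_i=e_i-e_{i+1}$ for $i<n$ and $\alpha_n=e_n$, so
that $\la_i=e_1+\cdots+e_i$ and the highest root is $2e_1$, and we call the
index $n$ \textit{exceptional}. All other indices $1\leq i\leq n$, in all
types, are \textit{ordinary}.

The hyperplanes $\lan\,\cdot\,,\alpha\ran=k$, with $\alpha\in R_1^+$ and
$k\in\bz$, define a Coxeter complex $\Sigma$. Its fundamental chamber $C_0$ is
given by $0<\lan\,\cdot\,,\alpha\ran<1$ for all $\alpha\in R^+$. The type
preserving automorphisms of $\Sigma$ form the affine Weyl group $W$, which is
generated by the set $S=\{s_0,\ldots,s_n\}$ of reflections in the walls of
$C_0$. Write $t_{\la}$ for translation by~$\la$. The extended affine Weyl group
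is $\tw=P\rtimes W_0=W\rtimes G$, where $G$ is the stabiliser of $C_0$. The
group $G$ normalises $S$, and is trivial if $R=BC_n$.

The length $\ell(w)$ of $w\in\tw$ is the number of hyperplanes separating $C_0$
from $wC_0$. It is unchanged by inversion and by multiplication on either side
by elements of $G$. Let $2\rho$ be the sum of the roots in $R_1^+$, so that
$\lan\beta^{\vee},2\rho\ran=2$ for every simple root $\beta$ of $R_1$. For
$\la\in P^+$ and $1\leq i\leq n$ we have
\begin{equation}\label{length}
\begin{gathered}
\ell(t_{\la})=\lan\la,2\rho\ran,\qquad \ell(s_it_{\la})=\ell(t_{\la})+1,\\
\ell(t_{\la}s_i)=\ell(t_{\la})-1\quad\textrm{if }\lan\la,\alpha_i\ran>0.
\end{gathered}
\end{equation}
The first formula counts hyperplanes, and the other two record the sign of
$\lan\,\cdot\,,\alpha_i\ran$ on $C_0+\la$ and on $C_0-\la$.

\subsection{Affine Buildings}
Let $\scx$ be a building of type $W$, with chamber set $\cc$ and $W$-distance
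$\delta$. We use three standard properties \cite[Chapters~4 and~5]{AB}.
\begin{enumerate}
\item[(B1)] For $c,d\in\cc$ there is a type preserving isomorphism $\phi$ from
$\Sigma$ onto an apartment with $\phi(C_0)=c$ and $\phi(\delta(c,d)C_0)=d$.
\item[(B2)] If two apartments contain the vertices $x$ and $y$, then some type
preserving isomorphism between them fixes $x$ and $y$.
\item[(B3)] On the chambers of an $s$-panel, $\delta(c,\cdot)$ takes two values
$v$ and $vs$, and it takes the shorter one exactly once.
\end{enumerate}
We assume that $\scx$ is locally finite and \textit{regular}: each $s$-panel has
$q_s+1$ chambers, where $1\leq q_s<\infty$ depends only on $s$. As in
\cite[\S4.10]{P}, the root system attached to $\scx$ is chosen so that
\begin{equation}\label{conj}
q_s=q_{s'}\quad\textrm{whenever $s,s'\in S$ are conjugate in $\tw$.}
\end{equation}
(This excludes no building. If $ss'$ has odd order, then counting the chambers
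at distance $ss's\cdots=s'ss'\cdots$ from a given one shows that $q_s=q_{s'}$.
By inspection of the Coxeter graphs this gives (\ref{conj}), provided that we
take $R=BC_n$ for $\widetilde{A}_1$ and $\widetilde{C}_n$ buildings whose two
end parameters differ.) Put $q_i=q_{s_i}$, and put
$q_w=q_{i_1}\cdots q_{i_m}$ when $w=s_{i_1}\cdots s_{i_m}g$ with $m=\ell(w)$ and
$g\in G$. Let $W_0(q)=\sum_{w\in W_0}q_w$.

\begin{defn}
Let $V_P$ be the set of vertices of $\scx$ that have the type of some point of
$P$. A \textit{chart} is a map $\phi\circ w$, where $w\in\tw$ and $\phi$ is a
type preserving isomorphism from $\Sigma$ onto an apartment. For $x\in V_P$ and
$\la\in P^+$, let $V_{\la}(x)$ be the set of vertices $\psi(\la)$, where $\psi$
runs over the charts with $\psi(0)=x$. For $f:V_P\to\bc$ put
$$(A_{\la}f)(x)=\frac{1}{|V_{\la}(x)|}\sum_{y\in V_{\la}(x)}f(y),$$
and let $\sca=\spn\{A_{\la}\mid\la\in P^+\}$.
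\end{defn}

Charts are the inverses of the type rotating isomorphisms of~\cite{P}. We will
see in Theorem~\ref{corner} that $|V_{\la}(x)|$ is finite, nonzero and
independent of~$x$.

\subsection{Affine Hecke Algebras}
The $\bc$-algebra $\hh$ has generators $T_w$, $w\in\tw$, and relations
\begin{align}
\label{h1}T_vT_w&=T_{vw}&&\textrm{if }\ell(vw)=\ell(v)+\ell(w),\\
\label{h2}T_wT_s&=q_s^{-1}T_{ws}+(1-q_s^{-1})T_w&&\textrm{if $s\in S$ and }
\ell(ws)<\ell(w).
\end{align}
Each $T_w$ is a product of the invertible elements $T_s$ and $T_g$ ($s\in S$,
$g\in G$). The $T_w$ form a basis: they span by the relations, and
Proposition~\ref{action} reproves their independence.

For $\la\in P^+$ put $x^{\la}=q_{t_{\la}}^{1/2}T_{t_{\la}}$. By (\ref{length})
and (\ref{h1}) we have $x^{\la}x^{\mu}=x^{\la+\mu}$, so $\la\mapsto x^{\la}$
extends to a homomorphism from $P$ to the units of $\hh$. Any finite subset of
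$P$ has a translate in $P^+$, so the $x^{\la}$ are linearly independent. Their
span is therefore the group algebra $\bc[P]$. The group $W_0$ acts on $\bc[P]$
and on its field of fractions $\bc(P)$ by $wx^{\la}=x^{w\la}$.

For $\alpha\in R_2$, say $\alpha\in W_0\alpha_i$, define
$$c_{\alpha}=\frac{q_ix^{\alpha^{\vee}}-1}{x^{\alpha^{\vee}}-1}
\qquad\textrm{or}\qquad
c_{\alpha}=\frac{\big(\sqrt{q_0q_n}\,x^{\alpha^{\vee}/2}-1\big)
\big(\sqrt{q_n/q_0}\,x^{\alpha^{\vee}/2}+1\big)}{x^{\alpha^{\vee}}-1}$$
according as $i$ is ordinary or exceptional. The \textit{Macdonald spherical
functions} are
\begin{equation}\label{mac}
P_{\la}(x)=\frac{q_{t_{\la}}^{-1/2}}{W_0(q)}\sum_{w\in W_0}
w\bigg(x^{\la}\prod_{\alpha\in R_2^+}c_{\alpha}\bigg),\qquad\la\in P^+.
\end{equation}
This is the definition in \cite[\S6.2]{P}, with the factors belonging to
$\alpha$ and $2\alpha$ multiplied together. For now we regard $P_{\la}(x)$ only
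as an element of $\bc(P)$.

\section{Marked Chambers and the Algebra $\sca$}\label{s2}

In this section we realise $\hh$ by matrices and find $\sca$ inside it.

A \textit{marked chamber} is an element of $\tc=\cc\times G$. For $a=(c,g)$ and
$b=(d,g')$ put
$$\td(a,b)=g^{-1}\delta(c,d)g'\in\tw,$$
and let $\pi(a)$ be the vertex of $c$ with the same type as $g(0)$. Every point
of $P$ has the form $wg(0)$ with $w\in W$ and $g\in G$, so $\pi$ maps $\tc$
onto $V_P$. Let $M_w$ be the $\tc\times\tc$ matrix whose $(a,b)$ entry is $1$ if
$\td(a,b)=w$, and $0$ otherwise. Its transpose is $M_{w^{-1}}$.

\begin{prop}\label{action}
The rows of $M_w$ sum to $q_w$, and $T_w\mapsto q_w^{-1}M_w$ is a faithful
representation of $\hh$ on the functions $\tc\to\bc$.
\end{prop}

\begin{proof}
For $g\in G$, the definitions show that $M_g$ is a permutation matrix and that
$M_wM_g=M_{wg}$. Let $s\in S$ and $b=(d,g)$. The marked chambers $b'$ with
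$\td(b',b)\in\{1,s\}$ are the pairs $(d',g)$ with $d'$ in the
$gsg^{-1}$-panel of $d$. There are $q_s+1$ of them, by (\ref{conj}). By (B3),
$\td(a,\cdot)$ takes two values $v$ and $vs$ on them, the shorter one exactly
once. The $(a,b)$ entry of $M_wM_s$ counts those $b'\neq b$ with
$\td(a,b')=w$, and so
$$M_wM_s=\begin{cases}M_{ws}&\textrm{if }\ell(ws)>\ell(w),\\
q_sM_{ws}+(q_s-1)M_w&\textrm{if }\ell(ws)<\ell(w).\end{cases}$$
This gives (\ref{h2}), and induction on length gives (\ref{h1}) and the row
sums. The $M_w$ are nonzero and have disjoint supports, so they are linearly
independent.
\end{proof}

From now on we identify $T_w$ with $q_w^{-1}M_w$.

\begin{lem}\label{distance}
Let $a,b\in\tc$ and $\la\in P^+$. Then $\pi(b)\in V_{\la}(\pi(a))$ if and only
if $\td(a,b)\in W_0t_{\la}W_0$.
\end{lem}

\begin{proof}
Let $a=(c,g)$ and $b=(d,g')$, and take $\phi$ as in (B1). The chart $\phi g$
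sends $0$ to $\pi(a)$ and $\td(a,b)(0)$ to $\pi(b)$. So if
$\td(a,b)\in ut_{\la}W_0$ with $u\in W_0$, the chart $\phi gu$ shows that
$\pi(b)\in V_{\la}(\pi(a))$.

The double cosets $W_0t_{\la}W_0$ cover $\tw$, so for the converse it suffices
to show that the sets $V_{\la}(x)$, $\la\in P^+$, are disjoint. Suppose that
charts $\psi,\psi'$ satisfy $\psi(0)=\psi'(0)$ and $\psi(\la)=\psi'(\mu)$, with
$\la,\mu\in P^+$. By (B2) we may assume that they have the same image. Then
$\psi^{-1}\psi'$ lies in $\tw$ and fixes $0$, so it lies in $W_0$. It sends
$\mu$ to $\la$, whence $\mu=\la$.
\end{proof}

We regard functions on $V_P$ as functions on $\tc$ that are constant on the
fibres of $\pi$. Put
$$\oo=\frac{1}{W_0(q)}\sum_{w\in W_0}q_wT_w.$$
By Lemma~\ref{distance} with $\la=0$, the $(a,b)$ entry of $\oo$ is $1/W_0(q)$
if $\pi(a)=\pi(b)$, and $0$ otherwise. The rows of $\oo$ sum to $1$. Hence each
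fibre has $W_0(q)$ elements, and $\oo$ is the projection onto the functions on
$V_P$ given by averaging over fibres. For $1\leq i\leq n$ the matrix $T_{s_i}$
is symmetric, has row sums $1$, and only links elements of the same fibre. Thus
$T_{s_i}\oo=\oo=\oo T_{s_i}$, and (\ref{h1}) gives
\begin{equation}\label{absorb}
T_{wu}\oo=T_w\oo\quad\textrm{and}\quad\oo T_{uw}=\oo T_w\qquad
\textrm{for $w\in\tw$ and $u\in W_0$.}
\end{equation}

\begin{thm}\label{corner}
The number $N_{\la}=|V_{\la}(x)|$ is finite, nonzero and independent of $x$. The
space $\sca$ is an algebra with basis $\{A_{\la}\}_{\la\in P^+}$, and
restriction to functions on $V_P$ is an isomorphism $\oo\hh\oo\to\sca$ that
sends $\oo T_{t_{\la}}\oo$ to $A_{\la}$.
\end{thm}

\begin{proof}
Let $M=\sum q_wT_w$ and $m=\sum q_w$, both sums being over
$w\in W_0t_{\la}W_0$. By Lemma~\ref{distance}, $M$ is the $0$--$1$ matrix of
the relation $\pi(b)\in V_{\la}(\pi(a))$. Its entries depend only on $\pi(a)$
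and $\pi(b)$, so $M=\oo M\oo$, and this equals $m\oo T_{t_{\la}}\oo$ by
(\ref{absorb}). Therefore
$$(\oo T_{t_{\la}}\oo f)(x)=\frac{W_0(q)}{m}\sum_{y\in V_{\la}(x)}f(y)
\qquad\textrm{for }f:V_P\to\bc.$$
Taking $f=1$ shows that $|V_{\la}(x)|=m/W_0(q)$, so the right hand side is
$(A_{\la}f)(x)$. The elements $\oo T_{t_{\la}}\oo$ span $\oo\hh\oo$, by
(\ref{absorb}). Their images $A_{\la}$ are linearly independent, because the
sets $V_{\la}(x)$ are disjoint and nonempty. Since restriction respects
products, the theorem follows.
\end{proof}

\section{Long Translations and the Centre}\label{s3}

We now show that $\sca\cong Z(\hh)$. The two parts of the next lemma come from
placing a long translation to the left and to the right of an element of $\hh$.

\begin{lem}\label{far}
Let $h\in\hh$.
\begin{enumerate}
\item[$\mathrm{(i)}$] $h\oo\in\bc[P]\oo$.
\item[$\mathrm{(ii)}$] If $hx^{\la}\oo=0$ for all $\la\in P^+$, then $h=0$.
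\end{enumerate}
\end{lem}

\begin{proof}
There is a finite set $F\subset\tw$ such that, for all $w\in\tw$,
$$T_wh\in\spn\{T_{wv}\mid v\in F\}\qquad\textrm{and}\qquad
hT_w\in\spn\{T_{vw}\mid v\in F\}.$$
Indeed, by the defining relations and their transposes we can take $F=\{1,s\}$
for $h=T_s$ and $F=\{g\}$ for $h=T_g$, and the property passes to products and
linear combinations.

(i) Choose $\la\in P^+$ so that $\la+v(0)\in P^+$ for all $v\in F$. Since
$t_{\la}v\in t_{\la+v(0)}W_0$, (\ref{absorb}) shows that $T_{t_{\la}v}\oo$ is a
multiple of $x^{\la+v(0)}\oo$. Thus $x^{\la}h\oo\in\bc[P]\oo$. Now multiply by
$x^{-\la}$.

(ii) Choose $\la\in P^+$ so that the points $v(\la)$, $v\in F$, are distinct.
This is possible because finitely many proper affine subspaces cannot cover
$P^+$. The cosets $vt_{\la}W_0$ are then distinct. Each $T_w\oo$ lies in
$\spn\{T_{wu}\mid u\in W_0\}$, and is nonzero because it fixes the constant
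functions. So the elements $T_{vt_{\la}}\oo$, $v\in F$, are linearly
independent. Hence $hx^{\la}\oo=0$ forces $hx^{\la}=0$, and so $h=0$.
\end{proof}

In particular $f\mapsto f\oo$ is a bijection $\bc[P]\to\hh\oo$. It is surjective
by (i), and injective by (ii), since $fx^{\la}\oo=x^{\la}f\oo$.

\begin{thm}\label{centre}
The map $z\mapsto z\oo$ is an algebra isomorphism $Z(\hh)\to\oo\hh\oo$, and so
$\sca\cong Z(\hh)$. Moreover
$$Z(\hh)=\{z\in\bc[P]\mid z\oo\in\oo\hh\oo\}.$$
\end{thm}

\begin{proof}
The map is a homomorphism because $\oo$ is idempotent. It is injective by
Lemma~\ref{far}(ii), since $zx^{\la}\oo=x^{\la}z\oo$ for central $z$.

Let $k\in\oo\hh\oo$, and write $k=z\oo$ with $z\in\bc[P]$. Both remaining claims
follow if $z$ is central. Every $m\in\hh\oo$ is $f\oo$ for some $f\in\bc[P]$,
and so
$$zm=fz\oo=fk=f\oo k=mk.$$
For $h\in\hh$ we apply this to $hm$ and to $m$, and obtain $zhm=hmk=hzm$. Thus
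$zh-hz$ annihilates $\hh\oo$, and $zh=hz$ by Lemma~\ref{far}(ii).
\end{proof}

\section{The Macdonald Spherical Functions}\label{s4}

To find the central element corresponding to $A_{\la}$, we compute the action on
$\bc[P]\oo$ first of $T_{s_i}$ and then of $\oo$.

\subsection{A Rank One Calculation}
Put $U_w=q_w^{1/2}T_w$ and $\kappa_j=q_j^{1/2}-q_j^{-1/2}$. The $U_w$ satisfy
(\ref{h1}), and we have $U_{s_j}-U_{s_j}^{-1}=\kappa_j$, and
$U_{t_{\la}}=x^{\la}$ for $\la\in P^+$. For $1\leq i\leq n$ put
$c_i=c_{\alpha_i}$ and $\gamma_i=q_i^{-1/2}(c_i-1)$. Explicitly,
$$\gamma_i=\frac{\kappa_i}{1-x^{-\alpha_i^{\vee}}}\quad\textrm{($i$ ordinary)},
\qquad
\gamma_n=\frac{\kappa_nx^{e_n}+\kappa_0}{x^{e_n}-x^{-e_n}}\quad
\textrm{($n$ exceptional)}.$$
In both cases $\gamma_i+s_i\gamma_i=\kappa_i$, that is, $c_i+s_ic_i=q_i+1$. Also
$\gamma_i(f-s_if)\in\bc[P]$ for $f\in\bc[P]$, because $1-x^{-\alpha_i^{\vee}}$
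divides $f-s_if$.

\begin{lem}[Bernstein, Lusztig]\label{cross}
For $1\leq i\leq n$ and $f\in\bc[P]$,
$$U_{s_i}f-(s_if)U_{s_i}=\gamma_i(f-s_if).$$
\end{lem}

\begin{proof}
Write $s=s_i$ and $U=U_s$, and let $D(f)$ be the difference of the two sides.
Then $D(1)=0$ and $D(ff')=D(f)f'+(sf)D(f')$, so the $\mu\in P$ with
$D(x^{\mu})=0$ form a subgroup. We check that it contains generators of $P$.

If $j\neq i$, then $st_{\la_j}=t_{\la_j}s$ has length $\ell(t_{\la_j})+1$. So $U$
commutes with $x^{\la_j}$, and $D(x^{\la_j})=0$. For the last generator put
$\la=\la_i$ and $u=t_{\la}s$. By (\ref{length}) we have
$\ell(u)=\ell(t_{\la})-1$, and hence $U_u=x^{\la}U^{-1}$.

Suppose that $i$ is ordinary. The coweight $\la+s\la=2\la-\alpha_i^{\vee}$ is
dominant, so $u^2=t_{\la+s\la}$ has length $2\ell(t_{\la})-2=2\ell(u)$. Thus
$(x^{\la}U^{-1})^2=x^{\la+s\la}$, that is, $U^{-1}x^{\la}=x^{s\la}U$. It follows
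that $Ux^{\la}-x^{s\la}U=\kappa_ix^{\la}$, which says that $D(x^{\la})=0$.

Suppose that $i=n$ is exceptional, so that $\tw=W$. Put $\mu=\la-e_n$, which is
$\la_{n-1}$ (or $0$ if $n=1$). Then $u=rt_{\mu}$, where $r=t_{e_n}s$ is the
reflection in $\lan\,\cdot\,,2e_n\ran=1$ and is conjugate to $s_0$. By
(\ref{length}), $\ell(u)=\ell(t_{\mu})+1$. The strong exchange condition
\cite[\S5.8]{humphreys} now shows that deleting one letter $s_j$ from a reduced
word for $u$ leaves a reduced word for $t_{\mu}$. Write $u=vs_jv'$ and
$t_{\mu}=vv'$ accordingly. Then $r=vs_jv^{-1}$, so $q_j=q_0$, and
$$x^{e_n}U^{-1}=U_ux^{-\mu}=U_vU_{s_j}U_v^{-1}.$$
Subtracting the inverse of each side gives $x^{e_n}U^{-1}-Ux^{-e_n}=\kappa_0$.
Thus $Ux^{-e_n}-x^{e_n}U=-\kappa_nx^{e_n}-\kappa_0$, which says that
$D(x^{-e_n})=0$.
\end{proof}

Multiply the identity of Lemma~\ref{cross} on the right by $q_i^{1/2}\oo$. Since
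$T_{s_i}\oo=\oo$ and $c_i+s_ic_i=q_i+1$, we obtain
\begin{equation}\label{operator}
q_iT_{s_i}f\oo=\big(s_i(c_if)+(c_i-1)f\big)\oo\qquad\textrm{for }f\in\bc[P].
\end{equation}

\begin{cor}\label{invariants}
$Z(\hh)=\bc[P]^{W_0}$.
\end{cor}

\begin{proof}
By Theorem~\ref{centre}, the centre consists of those $f\in\bc[P]$ for which
$f\oo$ is fixed by $\oo$, or equivalently by $T_{s_1},\ldots,T_{s_n}$. By
(\ref{operator}),
$$q_i(T_{s_i}-1)f\oo=\big((s_ic_i)(s_if-f)\big)\oo,$$
and this vanishes if and only if $s_if=f$.
\end{proof}

\subsection{The Main Theorem}
We can now prove \cite[Theorem~6.16]{P}.

\begin{thm}\label{main}
Let $\scx$ be a locally finite regular irreducible affine building, and let
$\hh$ be the affine Hecke algebra with the same parameters. The functions
$P_{\la}(x)$, $\la\in P^+$, form a basis of $Z(\hh)=\bc[P]^{W_0}$, and
$P_{\la}(x)\mapsto A_{\la}$ extends to an algebra isomorphism $Z(\hh)\to\sca$.
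\end{thm}

\begin{proof}
For $f\in\bc[P]$ define $\Phi(f)\in\bc[P]$ by $W_0(q)\oo f\oo=\Phi(f)\oo$. By
Theorem~\ref{centre} and Corollary~\ref{invariants}, $\Phi(f)$ is central and
$W_0$-invariant. By (\ref{operator}),
$$\Phi=\sum_{w\in W_0}(s_{i_1}\circ c_{i_1}+c_{i_1}-1)\circ\cdots\circ
(s_{i_m}\circ c_{i_m}+c_{i_m}-1),$$
where $s_{i_1}\cdots s_{i_m}$ is a chosen reduced word for $w$, and elements of
$\bc(P)$ act by multiplication. Expanding, and moving the multiplications to the
right, we get
$$\Phi(f)=\sum_{w\in W_0}w(b_wf)$$
with $b_w\in\bc(P)$ independent of $f$. Only one term contributes to the longest
element $w_0=s_{i_1}\cdots s_{i_m}$ of $W_0$, namely
$s_{i_1}\circ c_{i_1}\circ\cdots\circ s_{i_m}\circ c_{i_m}$. The roots
$s_{i_m}\cdots s_{i_{k+1}}\alpha_{i_k}$, $1\leq k\leq m$, list $R_2^+$ without
repetition \cite[VI, \S1, No.6]{bourbaki}, and so
$b_{w_0}=\prod_{\alpha\in R_2^+}c_{\alpha}$.

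For $v\in W_0$, the equation $\Phi(x^{\mu})=v\Phi(x^{\mu})$ reads
$$\sum_{w\in W_0}w(b_w-b_{v^{-1}w})\,x^{w\mu}=0\qquad\textrm{for all }\mu\in P.$$
The characters $\mu\mapsto x^{w\mu}$ of $P$ are distinct, and hence linearly
independent over $\bc(P)$. So every $b_w$ equals $b_{w_0}$. Comparing with
(\ref{mac}), we see that
$P_{\la}(x)=q_{t_{\la}}^{-1/2}\Phi(x^{\la})/W_0(q)$. Thus $P_{\la}(x)$ is
central, and
$$P_{\la}(x)\oo=\oo T_{t_{\la}}\oo\qquad\textrm{for }\la\in P^+.$$
The isomorphism $Z(\hh)\to\oo\hh\oo\to\sca$ of Theorems~\ref{centre}
and~\ref{corner} therefore sends $P_{\la}(x)$ to $A_{\la}$. Since the $A_{\la}$
are a basis of $\sca$, the $P_{\la}(x)$ are a basis of $Z(\hh)$.
\end{proof}

\begin{rem}
The regularity of intersection numbers, on which the proof in~\cite{P} is built,
is now a consequence. Write
$P_{\la}(x)P_{\mu}(x)=\sum_{\nu}c_{\la,\mu;\nu}P_{\nu}(x)$. Comparing matrix
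entries in the corresponding identity in $\sca$ gives
$$|\{z\in V_{\la}(x)\mid y\in V_{\mu}(z)\}|
=\frac{N_{\la}N_{\mu}}{N_{\nu}}\,c_{\la,\mu;\nu}
\qquad\textrm{whenever }y\in V_{\nu}(x).$$
\end{rem}

\end{document}
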